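\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\CC}{\mathbf C}
\newcommand{\OO}{\mathcal O}
\newcommand{\Sch}{\mathsf S}
\newcommand{\Alt}{\mathfrak A}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}

\title{Schur powers of syzygy bundles: stability and theta divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Let $C$ be a smooth complex projective curve of genus $g\ge2$, and $L$ a globally generated line bundle of degree $d$ on $C$. The \emph{syzygy bundle} $M_L$ is the kernel of the evaluation map $H^0(L)\otimes\OO_C\to L$. For $d\ge 2g$ it has rank $d-g$, and one knows exactly when it is stable. This is always so for $d>2g$ \cite{EL}; for $d=2g$, it is so if and only if $L$ is very ample and $C$ is not hyperelliptic \cite{B1}. The exterior powers of $M_L$, and more generally its Schur powers $\Sch_\lambda M_L$, are then direct sums of stable bundles. This note asks whether they are themselves stable.

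The question arose in connection with theta divisors. A bundle $E$ of integral slope $\mu$ \emph{admits a theta divisor} if $H^0(E\otimes\xi)=0$ for some line bundle $\xi$ of degree $g-1-\mu$. The $\xi$ for which this fails then form a divisor $\Theta_E$. If $E$ is not stable, $\Theta_E$ is \emph{reducible}, by which we mean a sum of two non-zero effective divisors. Beauville \cite{B1} proved that on a non-hyperelliptic curve, for $L$ \emph{sufficiently general} of degree $2g$, the exterior powers of $M_L$ have reducible theta divisors although they are stable (see also \cite[2.6]{B2}). He obtained both properties by specializing $L$ and using the results of Farkas, Musta\c t\u a and Popa on $M_K$ \cite{FMP}.

Other reducible theta divisors have since been found in \cite{M}, \cite{H} and \cite{CT}. Farkas and Larson \cite{FL} proved generic vanishing for the exterior powers on a general curve of degree $\ge 2r$ in $\mathbf P^r$. For $d\ge 2g+2$, on the contrary, the bundles $\Lambda^pM_L$ with $2\le p\le d-g-2$ never admit a theta divisor \cite{P}, \cite{S}. As for stability, Ein and Lazarsfeld \cite{EL} showed that for $d>2g$ no \emph{line} sub-bundle destabilizes $\Lambda^pM_L$. We know of no stability result for the intermediate exterior powers beyond those of \cite{FMP} and \cite{B1}.

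Our first result removes the genericity assumption from Beauville's theorem.

\begin{theorem}
Let $L$ be any line bundle of degree $2g$ on a non-hyperelliptic curve, and let $1\le p\le g-1$. Then $\Lambda^pM_L$ admits a reducible theta divisor. It is stable if and only if $L$ is very ample.
\end{theorem}

The second extends the stability statement to all higher degrees and to all Schur powers.

\begin{theorem}
Let $L$ be a very ample line bundle of degree $d\ge 2g$. If $d=2g$, assume that $C$ is not hyperelliptic.

\emph{a)} All the exterior powers of $M_L$ are stable.

\emph{b)} If $d\ge g+5$, in particular if $g\ge5$, all the non-zero Schur powers $\Sch_\lambda M_L$ are stable.

\emph{c)} If $d\le g+4$, the same holds with at most finitely many exceptions $L$ on each curve.
\end{theorem}

Exceptions do occur in c): we give examples of rank $3$, with $(g,d)=(3,6)$ and $(2,5)$. We have not been able to decide whether there are any in rank $4$, that is, for $(g,d)=(2,6)$, $(3,7)$ or $(4,8)$.

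The main point is that the determinant is, up to a scalar, the only section of $M_L^{\otimes n}\otimes L$, where $n=\operatorname{rk}M_L$. This settles the case of exterior powers, even for $d<2g$ (Corollary 2). It also restricts the holonomy group of $M_L$ enough to determine it. The classification of finite simple groups is used for Theorem 2\,b), but not for the other statements above.

\section*{Notation}

We write $K$ for the canonical bundle, $J^k$ for the variety of line bundles of degree $k$, $C_k\subset J^k$ for the locus of effective classes, and $\theta$ for the class of the principal polarization. The line bundle $L$ is always globally generated, of degree $d>0$, and $\varphi_L$ is the associated morphism. We put $E_L=M_L^*$; it has rank $n=h^0(L)-1$ and determinant $L$. In $C^k$, the diagonal $x_i=x_j$ is denoted by $\Delta_{ij}$, and the complement of all the diagonals by $C^k_\circ$.

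\section*{I. The theta divisor of $\Lambda^pE_L$}

\begin{proposition}
Assume that $C$ is not hyperelliptic. For every $L\in J^{2g}$ and $1\le p\le g-1$, the bundle $\Lambda^pE_L$ admits a theta divisor, namely
\begin{equation}
\Theta_{\Lambda^pE_L}=(C_{g-p-1}-C_p)+(C_{g-p}-C_{p-1}+K\otimes L^{-1}).
\end{equation}
\end{proposition}

\begin{proof}
For $L$ general this is \cite[Prop.~2]{B1}. We show that the remaining $L$ form a divisor, and then that this divisor is empty.

The bundles $\Lambda^pE_L\otimes\xi$ form a family parametrized by $J^{2g}\times J^{g-1-2p}$, with Euler characteristic $0$. The determinant of cohomology defines an effective divisor $\mathcal D$ on this product. It contains the fibre over $L$ if $\Lambda^pE_L$ has no theta divisor, and cuts out $\Theta_{\Lambda^pE_L}$ on that fibre otherwise. The right hand side of (1) is cut out by an effective divisor $\mathcal D'$ which contains no fibre. Since $\mathcal D$ and $\mathcal D'$ agree on the general fibre, we have
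\[\mathcal D=\mathcal D'+\mathrm{pr}_1^*Z\]
for some effective divisor $Z$ on $J^{2g}$.

For $L=K(D)$, with $D$ effective of degree $2$, there is an exact sequence \cite[\S II]{B1}
\[0\to\Lambda^{p-1}E_K(D)\to\Lambda^pE_L\to\Lambda^pE_K\to0 .\]
Its outer terms have slope $2p$ and admit theta divisors \cite{FMP}, so $K(D)\notin Z$. Thus $Z$ is disjoint from a translate of the curve $C$, whose class is $\theta^{g-1}/(g-1)!$. As $\theta$ is ample, $Z=0$.
\end{proof}

By \cite[Cor.~1.8]{FMP}, the existence of these theta divisors is equivalent to the minimal resolution conjecture for $\varphi_L(C)$. Hence:

\begin{corollary}
Every linearly normal non-hyperelliptic curve of genus $g$ and degree $2g$ satisfies the minimal resolution conjecture of \emph{\cite{FMP}}. \qed
\end{corollary}

\section*{II. The stability of $\Lambda^pE_L$}

The fibre of $M_L$ at a point $z$ is $H^0(L(-z))$. For any vector bundle $F$ we can therefore identify $\Hom(E_L^{\otimes k},F)=H^0(M_L^{\otimes k}\otimes F)$ with
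\begin{equation}
\bigl\{\Phi(x_1,\dots,x_k;z)\in H^0(C^k\times C,\,L^{\boxtimes k}\boxtimes F)\ \bigm|\ \Phi=0\text{ on each divisor } z=x_i\bigr\}.
\end{equation}
For $x\in C^k_\circ$, the section $\Phi(x;\cdot)$ lies in $H^0(F(-\sum x_i))$, once the fibres $L_{x_i}$ are trivialized. Part a) of the next proposition is a variant of the argument used in \cite{EL} for exterior powers.

\begin{proposition}
Let $N$ be a line bundle on $C$, and $k\ge1$.

\emph{a)} If $h^0(N)\le k$, then $\Hom(E_L^{\otimes k},N)=0$.

\emph{b)} Suppose that $N$ is globally generated, of degree $d$, with $h^0(N)=k+1$, and that $\varphi_N$ is birational onto its image. Then $\Hom(E_L^{\otimes k},N)$ is zero if $N\not\cong L$, and is spanned by the determinant if $N=L$.
\end{proposition}

\begin{proof}
In case a), $H^0(N(-\sum x_i))=0$ for $x$ general, so every $\Phi$ vanishes.

In case b), choose a basis $t_0,\dots,t_k$ of $H^0(N)$, and put
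\[\delta(x_1,\dots,x_k;x_0)=\det\bigl(t_j(x_i)\bigr)_{0\le i,j\le k}.\]
Let $Z\subset C^k_\circ$ be the locus where the $x_i$ fail to impose independent conditions on $|N|$. For $x\in C^k_\circ\smallsetminus Z$, the space $H^0(N(-\sum x_i))$ is the line spanned by $\delta(x;\cdot)$. Hence
\begin{equation}
\Phi(x;z)=f(x)\,\delta(x;z),
\end{equation}
where $f$ is a section of $(L\otimes N^{-1})^{\boxtimes k}$ over $C^k_\circ\smallsetminus Z$.

The locus $Z$ has codimension $\ge2$. Otherwise it would dominate $C^{k-1}$ under one of the projections, and the pencil $|N(-x_1-\dots-x_{k-1})|$ would have a base point distinct from the general points $x_1,\dots,x_{k-1}$. This contradicts the general position theorem \cite[III.1]{ACGH}, by which any $k$ points of a general divisor of $|N|$ impose independent conditions. So $f$ extends to $C^k_\circ$. Note that we have not yet used the degree of $N$.

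Now $L\otimes N^{-1}$ has degree $0$, so $f$ extends to $C^k$ by Lemma 1 below. It is therefore zero if $N\not\cong L$, and constant if $N=L$.
\end{proof}

\begin{lemma}
Let $A_1,\dots,A_k$ be line bundles of degree $\le0$ on $C$. Every regular section of $A_1\boxtimes\dots\boxtimes A_k$ over $C^k_\circ$ extends to $C^k$.
\end{lemma}

For trivial $A_i$ this says that the regular functions on $C^k_\circ$ are constant, which is known; see \cite{Co} and the references there.

\begin{proof}
We use induction on $k$, the case $k=1$ being empty. Suppose that a section has a pole of order $m>0$ along a diagonal, say $\Delta_{12}$. Its leading coefficient is a non-zero section of $(A_1\otimes A_2\otimes K^{-m})\boxtimes A_3\boxtimes\dots\boxtimes A_k$ over $C^{k-1}_\circ$. It extends to $C^{k-1}$ by induction. This is absurd, because the first factor has negative degree for $g\ge2$.
\end{proof}

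\begin{corollary}
Assume that the curve $\varphi_L(C)$ has geometric genus $\ge2$, and let $0<p<n$. Then $\Lambda^pE_L$ is simple. It is stable if and only if $E_L$ is stable.
\end{corollary}

\begin{proof}
For $k=n$ and $F=L$, the subspace (2) of $H^0(L)^{\otimes(n+1)}$ does not change if we replace $C$ by the normalization of $\varphi_L(C)$. So it has dimension $1$ by Proposition 2. Since
\[\operatorname{End}(\Lambda^pE_L)=\Hom(\Lambda^pE_L\otimes\Lambda^{n-p}E_L,\,L)\subset\Hom(E_L^{\otimes n},L),\]
the bundle $\Lambda^pE_L$ is simple. If $E_L$ is stable, $\Lambda^pE_L$ is also polystable \cite{NS}, hence stable.

Conversely, suppose that $E_L$ has a sub-bundle $F$ of rank $0<r<n$ and slope $\ge d/n$. If $p\le r$, then $\Lambda^pF$ is a proper sub-bundle of $\Lambda^pE_L$ of slope $\ge pd/n$. If $p>r$, the same holds for $\det F\otimes\Lambda^{p-r}(E_L/F)$.
\end{proof}

On a non-hyperelliptic curve, a line bundle of degree $2g$ is very ample or of the form $K(x+y)$, and it defines a birational map in both cases. So Theorems 1 and 2\,a) follow from Proposition 1, Corollary 2, and the stability results for $M_L$ recalled in the introduction. In particular, the exterior powers without theta divisor found in \cite{P} and \cite{S} are stable.

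\section*{III. Linear groups with few semi-invariants}

Let $V$ be a complex vector space of dimension $n\ge3$, and $G\subset\GL(V)$ a reductive subgroup, possibly disconnected, which contains the scalars. We denote the image of a subgroup in $\operatorname{PGL}(V)$ by a bar. A \emph{semi-invariant of degree} $k\ge1$ is a non-zero $k$-linear form on $V$ which spans a $G$-stable line.

\begin{proposition}
Assume that the only semi-invariants of degree $\le n$ are the multiples of the determinant, and that $G\ne\GL(V)$. Then $\bar G$ is finite and primitive. Moreover either $n\le4$, or $n=5$ and $G$ has a normal subgroup of order $125$ which lies in $\SL(V)$ and is irreducible on $V$.
\end{proposition}

The reduction to almost simple groups below is standard. The related problem of finding the finite groups which are irreducible on all fundamental representations is treated in \cite{MMT}. Our hypothesis allows a shortcut, the divisibility (4).

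\begin{proof}
(i) \emph{First reductions.} As in Corollary 2, the hypothesis implies that each $\Lambda^pV$ is irreducible. By polarization, it also implies that $G$ has no semi-invariant polynomial of degree $1,\dots,n$.

Suppose that $G$ permutes the summands of a non-trivial decomposition $V=\bigoplus V_i$. The stable subspace $\bigoplus\Lambda^2V_i$ of $\Lambda^2V$ must be zero, so the $V_i$ are lines. The product of the coordinates is then semi-invariant, a contradiction. Thus $G$ is primitive.

Suppose that $G$ preserves a decomposition $V=V_1\otimes\dots\otimes V_t$, possibly permuting the factors, with $t\ge2$ and $\dim V_i\ge2$. We have
\[\Lambda^2V=\bigoplus_{|I|\text{ odd}}\ \bigotimes_{i\in I}\Lambda^2V_i\otimes\bigotimes_{i\notin I}\Sch^2V_i .\]
This is reducible unless $t=2$ and $\dim V_1=\dim V_2$. In that case the determinant of square matrices is a semi-invariant polynomial of degree $<n$. So there is no such decomposition.

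By Clifford's theory it follows that \emph{every closed normal subgroup $H$ of $G$ is scalar or irreducible}. In the latter case $V$ is \emph{not self-dual} as an $H$-module, because the $H$-invariant bilinear form would be unique up to a scalar, hence semi-invariant.

\smallskip
(ii) \emph{The group $\bar G$ is finite.} Suppose it is not. By (i), the derived group $H$ of $G^0$ is almost simple and irreducible, and $V$ is not self-dual. So $H$ has type $A_r$ or $D_{2r+1}$ with $r\ge2$, or $E_6$, and its outer automorphisms exchange $V$ and $V^*$. Hence $G$ acts on $H$ by inner automorphisms, and $G=\CC^*H$.

Each $\Lambda^pV$ has thus a single highest weight line, so a Borel subgroup of $H$ preserves only one subspace of $V$ in each dimension. It follows that distinct weights of $V$ have distinct heights. Let $\lambda$ be the highest weight, and $\alpha_1$ a simple root with $\langle\lambda,\alpha_1^\vee\rangle>0$. For every path $\alpha_1,\dots,\alpha_s$ of distinct vertices in the Dynkin diagram, $\lambda-\alpha_1-\dots-\alpha_s$ is a weight. So is $\lambda-2\alpha_1$ if $\langle\lambda,\alpha_1^\vee\rangle\ge2$. Therefore $\alpha_1$ is unique, $\langle\lambda,\alpha_1^\vee\rangle=1$, and the diagram is a chain starting at $\alpha_1$. This means $H=\SL(V)$, which was excluded.

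\smallskip
(iii) \emph{A divisibility property.} The derived group $\Gamma=[G,G]$ is a finite subgroup of $\SL(V)$. We claim that
\begin{equation}
n!\ \text{ divides }\ |\bar\Gamma| .
\end{equation}
As $G/\Gamma$ is abelian, the space of $\Gamma$-invariant $n$-linear forms is spanned by semi-invariants. Hence $(V^{\otimes n})^\Gamma=\Lambda^nV$. The $\Gamma$-equivariant projector onto this line is unique, and $\gamma^{\otimes n}$ depends only on the class of $\gamma$ in $\bar\Gamma$. Thus
\[\frac1{|\bar\Gamma|}\sum_{\gamma\in\bar\Gamma}\gamma^{\otimes n}=\frac1{n!}\sum_{\sigma\in\mathfrak S_n}\operatorname{sgn}(\sigma)\,\sigma\qquad\text{in }\operatorname{End}(V^{\otimes n}).\]
Since $\Gamma$ is finite, there is a basis $(e_i)$ in which its matrices have algebraic integer entries. Comparing the diagonal coefficients at $e_1\otimes\dots\otimes e_n$ gives $|\bar\Gamma|/n!=\sum_\gamma\gamma_{11}\cdots\gamma_{nn}$. This is an algebraic integer, which proves (4).

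\smallskip
From now on $n\ge5$. Let $\bar H$ be a minimal normal subgroup of $\bar G$. Its preimage $H$ in $G$ is irreducible by (i).

\smallskip
(iv) \emph{The case where $\bar H$ is an elementary abelian $\ell$-group.} By Schur's lemma the commutator pairing on $\bar H$ is non-degenerate. So $n=\ell^a$, $|\bar H|=n^2$, and $\bar G/\bar H$ embeds in $\operatorname{Sp}_{2a}(\mathbf F_\ell)$. By (4), $n!$ divides $n^2|\operatorname{Sp}_{2a}(\mathbf F_\ell)|$, which is less than $n^{2a+3}$. The inequality forces $n\le9$. The primes $5$ and $7$ exclude $n=7$ and $n=9$ respectively.

If $n=8$, the normal subgroup $\{h\in H\mid h^4=1\}$ acts on $\Lambda^4V$ through $\bar H$, and the non-trivial elements of $\bar H$ have trace $6$. Its invariants have dimension $(70+63\cdot6)/64=7$, contrary to the irreducibility of $\Lambda^4V$. There remains $n=5$, and then $H\cap\SL(V)$ has order $125$, as required.

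\smallskip
(v) \emph{The case $\bar H=S^t$, with $S$ simple and non-abelian.} We show that this cannot occur. The space $V$ is a tensor product of $t$ factors permuted by $G$, so $t=1$. The quasi-simple group $\tilde S=[H,H]$ is irreducible and not self-dual on $V$, and Schur's lemma gives $\bar G\subset\operatorname{Aut}S$. Let $a(S)$ be the order of the derived group of $\operatorname{Aut}S$. By (4), $n!$ divides $a(S)$. For individual groups we use the data of \cite{At}.

\emph{Suppose $5\le n\le10$.} The simple groups with an irreducible projective representation of degree $n$ are the following \cite{HiM}. Those for which $n!$ divides $a(S)$ are underlined.
\[
\begin{array}{r|l}
5&\Alt_5,\ \underline{\Alt_6},\ L_2(11),\ \underline{U_4(2)}\\[2pt]
6&\Alt_5,\ \Alt_6,\ \Alt_7,\ L_2(7),\ L_2(11),\ L_2(13),\ U_3(3),\ \underline{L_3(4)},\ \underline{U_4(2)},\ \underline{U_4(3)},\ \underline{J_2}\\[2pt]
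7&\underline{\Alt_8},\ L_2(7),\ L_2(8),\ L_2(13),\ U_3(3),\ \underline{\operatorname{Sp}_6(2)}\\[2pt]
8&\Alt_6,\ \Alt_8,\ \Alt_9,\ L_2(7),\ L_2(8),\ L_2(17),\ L_3(4),\ \underline{\operatorname{Sp}_6(2)},\ \underline{O_8^+(2)}\\[2pt]
9&\Alt_6,\ \underline{\Alt_{10}},\ L_2(8),\ L_2(17),\ L_2(19)\\[2pt]
10&\Alt_6,\ \Alt_7,\ \Alt_{11},\ L_2(11),\ L_2(19),\ L_3(4),\ U_4(2),\ U_5(2),\ M_{11},\ M_{12},\ M_{22}
\end{array}
\]
The underlined representations are self-dual, except for $\tilde S=U_4(2)$ in degree $5$ and $\tilde S=6.L_3(4)$ or $6.U_4(3)$ in degree $6$. Each of these three linear groups is unique up to conjugacy, and in each case $[\bar G:S]\le2$. The first lies in the reflection group no.~33 of \cite{ST}, which has an invariant quartic. The other two lie in the group no.~34, which has an invariant sextic. Since $G/\tilde S$ is abelian, $G$ has a semi-invariant polynomial of degree $\le n$, a contradiction.

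\emph{Suppose $n\ge11$}, so that $5^2\cdot11$ divides $a(S)$.

If $S=\Alt_m$, then $m>n$. The only non-trivial irreducible projective representation of degree $<m$ is then the standard one, which is self-dual.

If $S$ is sporadic, $a(S)=|S|$ is not divisible by $17^2$, so $n\le33$. In degrees $11\le n\le 33$, the only case where $n!$ divides $|S|$ is $\tilde S=6.\mathrm{Suz}$, with $n=12$. Here $[\bar G:S]\le2$, and $\mathrm{Suz}$ has no irreducible character of degree $924$ or $462$. So $\Lambda^6V$, which has dimension $924$, is reducible.

Finally let $S$ be of Lie type. Then $a(S)$ divides the order of the corresponding simply connected group, or three times that order in type $D_4$. We use the lower bounds for $n$ due to Landazuri and Seitz (\cite{LS}, \cite[Table 5.3.A]{KL}). For groups of order divisible by $11$ they give:
\begin{itemize}
\item if $S$ is exceptional, $n\ge16$ and $a(S)\le n^9$;
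\item if $S$ is classical, of absolute rank $r$ over $\mathbf F_q$, then $q^r\le2n+1$.
\end{itemize}
In the first case $a(S)<n!$. In the second, $n!\le q^{r(2r+1)}\le(2n+1)^{2r+1}$ with $2^r\le 2n+1$. This forces $n\le19$, hence $q^r\le39$. Since $39^3<11!$, we have $r\ge2$, so $q\le5$ and $q$ has order $5$ or $10$ modulo $11$. The only such groups of order divisible by $11$ are $U_5(2)$, $U_6(2)$, $\operatorname{Sp}_{10}(2)$ and $O_{10}^-(2)$. For the first two, $5^2$ does not divide $a(S)$. For the last two, the Landazuri--Seitz bound gives $n>100$.
\end{proof}

\section*{IV. The Schur powers of $E_L$}

We now place ourselves under the hypotheses of Theorem 2. Thus $E_L$ is stable, of rank $n=d-g\ge\max(g,3)$.

By \cite{NS} and \cite{D}, $E_L$ has a unique unitary connection of constant central curvature compatible with its holomorphic structure. Let $V$ be a fibre of $E_L$, and $G\subset\GL(V)$ the Zariski closure of the holonomy group (compare \cite{BK}). It is reductive, and contains the scalars because $d\neq0$. The group $\bar G$ is the closure of the image of the representation $\pi_1(C)\to\operatorname{PU}(V)$ which defines $\mathbf P(E_L)$. The $G$-submodules of $V^{\otimes k}$ correspond to the sub-bundles of $E_L^{\otimes k}$ of slope $kd/n$. These are direct summands, and the stable ones correspond to the irreducible submodules. In particular, \emph{if $G=\GL(V)$, all non-zero Schur powers of $E_L$ and $M_L$ are stable}.

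\begin{proposition}
The only semi-invariants of $G$ of degree $\le n$ are the multiples of the determinant, except possibly when $g=3$ and $L^2\cong K^3$.
\end{proposition}

\begin{proof}
A semi-invariant of degree $k$ gives a surjection $\Phi:E_L^{\otimes k}\to N$, where $N$ is a line bundle of degree $k+kg/n$. If $k=n$, then $N$ satisfies the hypotheses of Proposition 2\,b), and we are done.

Suppose $k<n$. Proposition 2\,a) gives $h^0(N)\ge k+1$, so $N$ is special by Riemann--Roch. Since $\deg N\le2k$, equality holds in Clifford's theorem. Thus $n=g$, the curve is not hyperelliptic, $N=K$ and $k=g-1$.

Put $A=L\otimes K^{-1}$. It has degree $2$, and $H^0(A)=0$ because $L$ is very ample. As in (3) we have $\Phi=f\delta$, with $f$ a non-zero section of $A^{\boxtimes k}$ over $C^k_\circ$. It must have a pole along some diagonal, say $\Delta_{12}$. All its poles are simple, since $\delta$ vanishes to order one along the diagonals. For general $x_3,\dots,x_k$, the residue is then a non-zero section of
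\[A^2\otimes K^{-1}(2x_3+\dots+2x_k).\]
This line bundle has degree $0$, so it is trivial for general $x_3,\dots,x_k$. That is possible only if $k=2$ and $A^2\cong K$.
\end{proof}

\begin{proof}[Proof of Theorem 2\,c)]
Fix $C$ and $d$, and discard the finitely many $L$ with $L^2\cong K^3$. If $G\ne\GL(V)$, then $\bar G$ is finite and primitive by Propositions 3 and 4. By Jordan's theorem there are finitely many such subgroups up to conjugacy. Since $\pi_1(C)$ is finitely generated, there are finitely many possibilities for $\mathbf P(E_L)$.

It remains to see that $\mathbf P(E_L)$ determines $L\in J^d$. Suppose $E_{L'}\cong E_L\otimes\eta$, with $\eta\in J^0$ non-trivial. For general points $x_1,\dots,x_{n-1}$, Lazarsfeld \cite{L} gives an exact sequence
\[0\to\bigoplus\OO_C(x_i)\to E_L\to L(-\textstyle\sum x_i)\to0 .\]
We have $h^0(\eta(x_i))=0$ and $h^0(L\otimes\eta(-\sum x_i))=2$. So $h^0(E_L\otimes\eta)\le2$, whereas $h^0(E_{L'})\ge n+1$.
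\end{proof}

\begin{proof}[Proof of Theorem 2\,b)]
By Propositions 3 and 4, it suffices to exclude the case where $n=5$ and $G$ has an irreducible normal subgroup $H\subset\SL(V)$ of order $125$. This is the situation studied by Horrocks and Mumford \cite{HoM}. For each non-trivial character of its centre, $H$ has a single irreducible representation, of dimension $5$. Hence $\Lambda^2V=V_1\otimes U_1$, with $\dim V_1=5$ and $\dim U_1=2$, and $G$ preserves this decomposition.

The subspace $Y=\Lambda^2V_1\otimes\Lambda^2U_1$ of $\Sch^2\Lambda^2V$ is $G$-stable. In view of its central character, it is isomorphic to $V^*\oplus V^*$ as an $H$-module. So $U=(Y\otimes V)^H$ is a $2$-dimensional $G$-submodule of
\[\Sch^2\Lambda^2V\otimes V=\Sch_{3,2}V\oplus\Sch_{2,2,1}V\oplus(\Lambda^4V\otimes V).\]
It is irreducible, because $V^{\otimes5}$ contains only one $G$-stable line. As $(\Lambda^4V\otimes V)^H$ is a line, $U$ embeds in $\Sch_{3,2}V$ or in $\Sch_{2,2,1}V$.

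Let $F$ be the corresponding stable bundle, of rank $2$ and slope $d$. By Schur--Weyl duality, $\Hom(E_L^{\otimes5},F)$ contains one of the irreducible $5$-dimensional representations of $\mathfrak S_5$. In these a transposition has eigenspaces of dimensions $2$ and $3$. This contradicts the following lemma.
\end{proof}

\begin{lemma}
Assume $n=5$, and let $F$ be a stable bundle of rank $2$ and slope $d$. Then one of the two eigenspaces of the transposition $(12)$ in $W=\Hom(E_L^{\otimes5},F)$ has dimension $\le1$.
\end{lemma}

\begin{proof}
Assume the contrary, so that $\dim W\ge4$. Note that $d=g+5$ and $g\le5$, and that $C$ is not hyperelliptic if $g=5$.

\smallskip
(i) \emph{The locus $Z\subset C^5$ where $H^1(F(-\sum x_i))\ne0$ has codimension $\ge2$.} Suppose that $Z$ contains an irreducible subvariety $Z_0$ of dimension $4$, with image $Y$ in $J^5$. Being semi-stable of rank $2$, $F$ admits a theta divisor $\Theta_F\subset J^{-6}$, of class $2\theta$ \cite{R}. We have $-(Y+C)\subset\Theta_F$, whence $\dim Y\le g-2$.

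The fibres of $Z_0\to Y$ thus have dimension $>5-g$, so the divisors $\sum x_i$ in $Z_0$ are special. Special effective divisors of a given degree depend on at most $g-1$ parameters. Hence $g=5$ and $Y\subset K-C_3$. The linear systems in $K-C_3$ are pencils, apart from at most one net, so $Y=K-C_3$. Then $\Theta_F$ contains a translate of $C_3-C$. But this divisor has class $4\theta$ \cite[Prop.~3.7]{FMP}, a contradiction.

\smallskip
(ii) \emph{The elements of $W$ are proportional over the function field of $C^5$.} Over $C^5_\circ\smallsetminus Z$ the evaluation map $H^0(F)\otimes\OO\to\bigoplus\mathrm{pr}_i^*F$ is onto, and its kernel $\mathcal K$ has rank $2$. By (2), $W$ is a space of sections of $\mathcal K\otimes L^{\boxtimes5}$. The determinant of this bundle is $(L^2\otimes\det F^{-1})^{\boxtimes5}$, which has at most one section up to scalars by (i) and Lemma 1. If two elements of $W$ were generically independent, Cramer's rule would give $\dim W=2$.

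So $W$ generates a subsheaf of rank one of $L^{\boxtimes5}\otimes H^0(F)$ on $C^5$. Its double dual $\mathcal A$ is an $\mathfrak S_5$-invariant line bundle. Write $\Psi$ for the inclusion of $\mathcal A$. Each $\Phi\in W$ is of the form $f_\Phi(x)\Psi(x;z)$, and the sections $f_\Phi\in H^0(\mathcal A)$ have no common divisor. For general $x'=(x_2,\dots,x_5)$, put
\[A=\mathcal A|_{C\times\{x'\}},\qquad B=L\otimes A^{-1}.\]
Then $A$ is globally generated. Moreover $h^0(A)\ge2$, since by symmetry some ratio $\Phi/\Phi'$ depends on $x_1$.

\smallskip
(iii) \emph{We have $h^0(B)\ge3$.} Indeed $\Psi(\cdot,x';z)$ lies in $H^0(B(-z))\otimes F_z$. If $h^0(B)\le2$, then for general $z$ the line of $F_z$ spanned by $\Psi(x;z)$ is independent of $x_1$. By symmetry it is independent of $x$. The non-zero maps $E_L^{\otimes5}\to F$ then have rank one. This is impossible, as the source is semi-stable and the target is stable of the same slope.

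\smallskip
(iv) \emph{The class of $A$ depends on each of $x_2,\dots,x_5$.} Otherwise it is constant by symmetry, and $\mathcal A=A\boxtimes\mathcal A'$ by the see-saw principle. Then $\mathcal A$ has a non-zero section $f$ vanishing on a divisor $\{y\}\times C^4$. By (2), $f\Psi$ is a non-zero map $E_L^{\otimes4}\otimes F^*\to M_L$. Its image at a general point $z$ lies in $H^0(L(-y-z))$, so it has rank $\le4$. This is impossible for the same reason as in (iii).

\smallskip
(v) \emph{We have $h^0(A)=2$.} Otherwise one of $A$, $B$ has at least three sections and degree $\le(g+5)/2$. Such a line bundle is special. By Clifford's theorem it is $K$ or twice a $g^1_2$ if $g\le4$, and it is residual to the unique $g^1_3$ if $g=5$. So $A$ is constant, contrary to (iv).

\smallskip
(vi) \emph{Conclusion.} The ratio of two eigenvectors of $(12)$ with opposite eigenvalues is antisymmetric in $x_1,x_2$, so it has a zero or a pole along $\Delta_{12}$. Hence there is one eigenspace in which all the $f_\Phi$ vanish on $\Delta_{12}$. Let $u$ be the ratio of two independent elements of that eigenspace; it is a non-constant rational function on $C^5$. Since $h^0(A(-x_2))=1$, it does not depend on $x_1$. Being invariant under $(12)$, it does not depend on $x_2$ either.

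Permuting the variables, we obtain a ratio $v$ of two elements of $W$ which depends on $x_1$ but not on $x_2$. As $|A|$ is a base-point free pencil, $A\cong v(\cdot,x')^*\OO_{\mathbf P^1}(1)$. So $A$ does not depend on $x_2$, contrary to (iv).
\end{proof}

\noindent\emph{Remarks.} 1) Let $C$ be a smooth plane quartic, $\kappa$ an even theta-characteristic, and $L=K\otimes\kappa$. Since $H^0(\kappa)=0$, the bundle $L$ is very ample of degree $6$. The Szeg\H o kernel is a non-zero antisymmetric section $f$ of $(\kappa\boxtimes\kappa)(\Delta_{12})$. With $N=K$, formula (3) then defines a non-zero map $\Sch^2E_L\to K$ between bundles of slope $4$. So $\Sch^2E_L$ is not stable.

\smallskip
2) The group $\bar G$ can be finite. Let $C$ be the curve $y^2=x^5+1$, and $L=\OO_C(5\infty)$, so that $H^0(L)=\langle1,x,x^2,y\rangle$. The group $\mu_{10}$ acts on $\mathbf P(E_L)$ and preserves its flat connection. So the representation of $\pi_1(C)$ extends to the fundamental group of the orbifold $C/\mu_{10}$, a sphere with three marked points.

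The local monodromies are given by the action of the stabilizers on the fibres at $(-1,0)$, $(0,1)$ and $\infty$. Put $\zeta=e^{2\pi i/5}$. Up to scalars their eigenvalues are $(-1,1,1)$ at the first point, and $(1,\zeta,\zeta^{-1})$ at the other two. We thus get a unitary hypergeometric group with parameters $(1,\zeta,\zeta^{-1})$ and $(c,c\zeta,c\zeta^{-1})$, where $c^3=-1$. By \cite[Cor.~4.7]{BH} these two triples interlace on the unit circle, so $c=e^{\pm\pi i/3}$. Their Galois conjugates then interlace too, and the group is finite by \cite[Thm.~4.8]{BH}. Hence $\Sch^kE_L$ is not stable for large $k$.

\smallskip
3) The method also applies to $L=K$ on a non-hyperelliptic curve, where $E_K$ is stable \cite{PR}. By Clifford's theorem, a line bundle $N\not\cong K$ of degree $2k$, with $0<k\le g-1$, has $h^0(N)\le k$. So Proposition 2 shows that $G$ has no semi-invariant of degree $\le g-1$ besides the determinant. By Proposition 3, \emph{all non-zero Schur powers of $M_K$ are stable on every non-hyperelliptic curve of genus $\ge7$}.

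\end{document}
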